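\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\kk}{\vect{k}}
\newcommand{\qq}{\vect{q}}
\newcommand{\xx}{\vect{x}}
\newcommand{\ee}{\vect{e}}
\newcommand{\PP}{\vect{P}}

\begin{document}

\title{On the size and removal of truncation errors in short-ranged simulations of uniform polar molecular liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the error made by truncating $1/r$ at a length $\sigma$ in a uniform polar fluid can be calculated, and then reduced to any order, using only short-ranged interactions. For site-site correlations, dipole-dipole correlations and other local averages, the error of Gaussian truncation begins at order $\sigma^{-3}$. Its coefficient is given in closed form by the dielectric constant and the response of that constant to the observable. We give two remedies. Corrections built from a single truncated simulation reproduce Ewald averages with error $O(\sigma^{-6})$, and more generally $O(\sigma^{-3n-3})$ for any $n$. Alternatively, a pair potential of the same range, tuned to the dielectric constant, has error $O(\sigma^{-5})$ with no correction. The estimates are uniform in the box size and are proved at any density from stated bounds on the polarization cumulants of the truncated fluid. In an appendix we prove these bounds for dilute fluids of charge-symmetric molecules, and for arbitrary molecules at each order of the activity expansion. For dense liquids they remain a hypothesis.
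\end{abstract}
\maketitle

\section{Introduction}

Replacing the Coulomb interaction by a short-ranged pair potential is the simplest way to lower the cost of simulating a polar liquid. Near interfaces this gives the wrong dielectric response~\cite{Cox,Thakur}, but in bulk it often reproduces the structure closely. Just how closely is usually decided by running the Ewald simulation that one hoped to avoid.

Many truncations have been proposed, including Wolf summation~\cite{Wolf}, damped shifted forces~\cite{Fennell} and moment-cancelling potentials~\cite{Stenqvist}. Truncation errors have been studied with integral equation closures~\cite{Brooks} and through the real-space energy sum itself~\cite{Tan}. A general statistical mechanical account is the local molecular field (LMF) theory of Weeks and coworkers~\cite{LMF}, which writes
\begin{equation}
\frac1r=v_0(r)+v_1(r),\qquad v_0(r)=\frac{\erfc(r/\sigma)}{r},
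\end{equation}
and represents $v_1$ by a static field. Dropping $v_1$ altogether is called the strong coupling approximation (SCA). Rodgers, Hu and Weeks~\cite{RHW} found that the SCA gives accurate site-site and dipole-dipole correlations for water and acetonitrile. They explained this by the smallness of the LMF field, using five approximations to the Yvon-Born-Green hierarchy. Related work has shown that
\begin{itemize}
\item energies and pressures can be corrected using the small-$k$ form of the charge correlations~\cite{RW09},
\item the SCA reproduces the dielectric constant of water, although its longitudinal polarization fluctuations are too large~\cite{Cox}, and
\item long-wavelength correlations of truncated and full systems can be related by mean field or Gaussian approximations~\cite{Hu,Rogers}.
\end{itemize}
To our knowledge, none of this work gives the order in $\sigma$ of the error in local structure, its coefficient, or a correction with a bounded remainder.

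In this paper we obtain all three. Section~\ref{sec:results} states the results. Section~\ref{sec:flow} derives an exact equation for the dependence on $\sigma$, of the type used by Polchinski~\cite{Polchinski} and in the hierarchical reference theory of Parola and Reatto~\cite{HRT}. Our first correction has the familiar random phase form~\cite{AC,Rogers}, and ordering graphs by the inverse range of a perturbation goes back to Lebowitz, Stell and Baer~\cite{LSB}, and to H{\o}ye and Stell for polar fluids~\cite{HS}. Here the reference fluid itself has dipolar forces out to the range of the perturbation, and we bound the remainder. Section~\ref{sec:explained} explains why the error is small for highly polar liquids, shows that the LMF field misses it, and constructs a truncation that cancels it.

Detailed derivations are given in Appendices~\ref{app:loop} and~\ref{app:dielectric}. Appendix~\ref{app:dilute} verifies their hypotheses at low density. We report no simulations.

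\section{Error of the Strong Coupling Approximation (SCA) and Its Removal}
\label{sec:results}

We consider neutral site-site molecules of bounded size in a periodic cube of side $L$ and volume $V$, at inverse temperature $\beta$ and activity $z$. Each site has a small hard core, which prevents the collapse of opposite charges and bounds the number $N$ of molecules. The full energy $\mathcal U$ uses Ewald summation with conducting boundaries, in Gaussian units.

A truncation is specified by a smooth, rapidly decreasing (Schwartz) radial function $f$ with $f(0)=1$ and $f\le1$. With $\rho_\kk$ the Fourier transform of the charge density,
\begin{equation}
\mathcal U_\sigma=\mathcal U-\frac1{2V}\sum_{\kk\ne0}\frac{4\pi}{k^2}f_k|\rho_\kk|^2,\qquad f_k=f(k\sigma).
\label{eq:U}
\end{equation}
The SCA has $f(q)=e^{-q^2/4}$. Equation~(\ref{eq:U}) is the periodic model with the short-ranged interaction $v_0$ whose transform is $4\pi(1-f_k)/k^2$, together with a term $-\frac12\sum_{\xi\eta}q_\xi q_\eta v_1(r_{\xi\eta})$ for each molecule. For rigid molecules this term only rescales $z$. For flexible molecules we retain it. Averages and the grand partition function $\Xi$ carry a subscript $\sigma$ in the truncated system and none in the Ewald system.

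Let $A$ be an extensive observable that is bounded at fixed $L$ and invariant under translations and the rotations of the cube. Counting pairs of sites in a fixed interval of separations gives $g_{\xi\eta}(r)$, and weighting pairs of molecules by $\cos\theta$ gives $\avg{\cos\theta}(r)$. A prime on an averaged quantity denotes its derivative at $\lambda=0$ when the Boltzmann weight is multiplied by $e^{\lambda A}$. Thus $(\ln\Xi)'=\avg A$, and a prime on a cumulant adds $A$ to its arguments.

We define the polarization $\PP(\xx)$ by spreading $q_\xi(\vect r_\xi-\vect c)$ uniformly along the segment from the centroid $\vect c$ of each molecule to each of its sites. Then $\rho_\kk=-i\kk\cdot\PP_\kk$, and $\PP_0=\vect M$ is the total dipole moment. For $\kk\ne0$ we put
\begin{equation}
p_\kk=\Big(\frac{4\pi\beta}{V}\Big)^{1/2}\frac{\rho_\kk}{k},\qquad a_\kk=\avg{|p_\kk|^2}_\sigma .
\end{equation}
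The Ewald dielectric constant is given by the usual formula~\cite{Neumann}
\begin{equation}
\epsilon=1+\frac{4\pi\beta}{3V}\avg{M^2},\qquad \alpha\equiv1-\frac1\epsilon ,
\end{equation}
and $\epsilon_\sigma$ denotes the same expression in the truncated system.

We use two conditions on the joint cumulants $\kappa$ of the \emph{truncated} fluid. They must hold with one constant $K$ for all $\sigma\ge\sigma_0$, $L\ge L_0$, wave vectors and unit vectors $\ee_i$, both as written and with $A$ as an extra argument.
\begin{itemize}
\item {\bf Condition 1 (order $m$):} For $1\le j\le m$,
$|\kappa(\ee_1\cdot\PP_{\kk_1},\dots,\ee_j\cdot\PP_{\kk_j})|\le KV$.
\item {\bf Condition 2:} If $Y(\kk)$ is either $\kappa(\ee_1\cdot\PP_\kk,\ee_1\cdot\PP_{-\kk})$ or $\kappa(\ee_1\cdot\PP_\kk,\ee_1\cdot\PP_{-\kk},\ee_2\cdot\PP_\qq,\ee_2\cdot\PP_{-\qq})$, then $|Y(\kk)-Y(0)|\le KV\sigma^2k^2$.
\end{itemize}
The first says that linear and nonlinear susceptibilities are finite. The second says that polarization correlations have a range of order $\sigma$ at most. We expect both to hold away from phase transitions. Neither requires weak coupling or Gaussian fluctuations. Below, the constants $C$ and those implied by $O(\cdot)$ never depend on $\sigma$ or $L$.

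To state the corrections, let $D_\kk=-f_k/(1+f_ka_\kk)$ and
\begin{equation}
F_0=\ln\Xi_\sigma,\qquad F_1=-\frac12\sum_{\kk\ne0}\ln(1+f_ka_\kk).
\end{equation}
For $j\ge2$, let $F_j$ be the sum of connected graphs with $j$ loops and all vertices of degree at least three, with the usual symmetry factors. A line carries $D_\kk$, a vertex carries $\kappa(p_{\kk_1},\dots,p_{\kk_d})$, and all nonzero wave vectors are summed. For example,
\begin{equation}
F_2=\frac18\sum_{\kk,\qq}D_\kk D_\qq\,\kappa(p_\kk,p_{-\kk},p_\qq,p_{-\qq})
+\frac1{12}\sum_{\kk,\qq}D_\kk D_\qq D_{\kk+\qq}\,|\kappa(p_\kk,p_\qq,p_{-\kk-\qq})|^2 .
\end{equation}
For $j\ge1$, every $F_j$ and $F_j'$ is determined by averages in one truncated simulation.

\medskip\noindent{\bf Result 1.} \emph{For the SCA, Condition 1 of order $2n+2$ implies}
\begin{equation}
\ln\Xi=\sum_{j=0}^nF_j+O(V\sigma^{-3n-3}),\qquad
\avg A=\avg A_\sigma+\sum_{j=1}^nF_j'+O(V\sigma^{-3n-3}).
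\label{eq:loop}
\end{equation}
\emph{In particular,}
\begin{equation}
\avg A=\avg A_\sigma-\frac12\sum_{\kk\ne0}\frac{f_k\Cov_\sigma(A,|p_\kk|^2)}{1+f_ka_\kk}+O(V\sigma^{-6}).
\label{eq:oneloop}
\end{equation}

The correction in equation~(\ref{eq:oneloop}) can be computed afterwards from stored configurations. The proof of Result 1 applies equally at fixed $N$. The leading error itself has a simple form, in terms of
\begin{equation}
I_f(\alpha)=\int\frac{d\qq}{(2\pi)^3}\frac{f(q)}{1-\alpha f(q)},\qquad
J_f(\alpha)=-\frac12\int\frac{d\qq}{(2\pi)^3}\ln[1-\alpha f(q)].
\end{equation}

\medskip\noindent{\bf Result 2.} \emph{For any truncation $f$, Condition 1 of order four and Condition 2 imply $\epsilon_\sigma=\epsilon+O(\sigma^{-3})$ and}
\begin{align}
\frac{\avg A_\sigma-\avg A}{V}&=\frac{2\pi\beta}{3\epsilon^2}\,\frac{\Cov(A,M^2)}{V}\,\frac{I_f(\alpha)}{\sigma^3}+O(\sigma^{-5}+V^{-1}),
\label{eq:main}\\
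\frac{\ln\Xi_\sigma-\ln\Xi}{V}&=\frac{J_f(\alpha)}{\sigma^3}+O(\sigma^{-5}+V^{-1}).
\label{eq:pressure}
\end{align}

For the SCA, expanding in $\alpha$ and using $\int e^{-jq^2/4}d\qq/(2\pi)^3=(\pi j)^{-3/2}$ gives
\begin{equation}
I_f=\frac{\Li_{3/2}(\alpha)}{\pi^{3/2}\alpha},\qquad J_f=\frac{\Li_{5/2}(\alpha)}{2\pi^{3/2}},\qquad \Li_s(\alpha)=\sum_{j\ge1}\frac{\alpha^j}{j^s}.
\label{eq:Li}
\end{equation}
Both are positive. The order $\sigma^{-3}$ is therefore exact for the free energy, and for every observable to which $\epsilon$ responds.

The truncation enters equation~(\ref{eq:main}) through one number, the same for all $A$. We can make that number vanish with
\begin{equation}
v_0(r)=(1+b)\frac{\erfc(r/\sigma)}{r}-b\,\frac{\erfc(\sqrt2\,r/\sigma)}{r},
\qquad f^{(b)}(q)=(1+b)e^{-q^2/4}-b\,e^{-q^2/8}.
\label{eq:tuned}
\end{equation}
This potential has the same range as the SCA, to which it reduces at $b=0$.

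\medskip\noindent{\bf Result 3.} \emph{For each $\epsilon\ge1$ there is exactly one $b(\epsilon)>0$ with $I_{f^{(b)}}(\alpha)=0$. It increases from $b(1)=1/(2\sqrt2-1)$ to a finite limit $b(\infty)$. With this choice, every $A$ satisfying the conditions of Result 2 has}
\begin{equation}
(\avg A_\sigma-\avg A)/V=O(\sigma^{-5}+V^{-1}).
\label{eq:tunederror}
\end{equation}
\emph{No fixed truncation $f$ has $I_f=0$ at more than one value of $\epsilon$.}

\medskip
Finally, we call a model \emph{charge symmetric} if some permutation of the sites reverses all the charges and, applied to every molecule, leaves the non-Coulomb energy unchanged. A symmetric dipolar dumbbell is an example. We then take $A$ to be symmetric too, since symmetrizing does not change its averages.

\medskip\noindent{\bf Result 4.} \emph{Let the non-Coulomb pair interactions have finite range and be bounded outside the cores. Let $A$ be a sum of bounded one- and two-molecule terms of finite range. Fix $\beta$, $\sigma_0$ and $m$, and let $f=f^{(b)}$ with $0\le b\le b(\infty)$.
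(i) For a charge-symmetric model there is $z_m>0$ such that Condition 1 of order $m$ and Condition 2 hold for $z\le z_m$.
(ii) For any model, each coefficient in the expansion of the cumulants in powers of $z$ obeys these conditions, with $K$ depending on the power.}

\medskip
In case (i), Results 1--3 thus hold for the SCA and for equation~(\ref{eq:tuned}) with no unproved assumption.

\section{Exact Dependence on the Smoothing Length for Site-Site Molecules}
\label{sec:flow}

Equation~(\ref{eq:U}) reads $\beta\mathcal U_\sigma=\beta\mathcal U-\frac12\sum_\kk f_k|p_\kk|^2$. From here on, sums omit zero wave vector and a dot denotes $\partial/\partial\sigma$. At fixed $L$ the $p_\kk$ are uniformly bounded, so we may differentiate term by term, and $\mathcal U_\sigma\to\mathcal U$ uniformly as $\sigma\to\infty$. We have
\begin{equation}
\partial_\sigma\ln\Xi_\sigma=\frac12\sum_\kk\dot f_ka_\kk,\qquad
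\dot a_\kk=\frac12\sum_\qq\dot f_q\Cov_\sigma(|p_\kk|^2,|p_\qq|^2).
\label{eq:flow0}
\end{equation}
By translation invariance a cumulant vanishes unless its wave vectors sum to zero. The covariance is therefore a fourth cumulant plus $a_\kk^2(\delta_{\qq,\kk}+\delta_{\qq,-\kk})$, and
\begin{equation}
\dot a_\kk=\dot f_ka_\kk^2+s_\kk,\qquad
s_\kk=\frac12\sum_\qq\dot f_q\,\kappa(p_\kk,p_{-\kk},p_\qq,p_{-\qq}).
\label{eq:flow}
\end{equation}
These equations are exact, and they remain true with the weight $e^{\lambda A}$. Setting $s_\kk=0$ would give the random phase approximation.

The size of $s_\kk$ is set by the number of modes that the truncation affects. For any rapidly decreasing $g$,
\begin{equation}
\frac1V\sum_{\kk}|g(k\sigma)|\le C\sigma^{-3}\quad\text{for all }L .
\label{eq:count}
\end{equation}
To see this, bound $|g(q)|$ by $C(1+q)^{-4}$ and compare each term with the integral over the reciprocal cell centered on $\kk\ne0$, in which $|\kk'|\le2k$. Since $\sigma\dot f_k$ is a rapidly decreasing function of $k\sigma$, Condition 1 gives
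\begin{equation}
|a_\kk|+|a_\kk'|\le C,\qquad |s_\kk|+|s_\kk'|\le C\sigma^{-4}.
\label{eq:sbound}
\end{equation}

Equation~(\ref{eq:oneloop}) now follows quickly. Using equations~(\ref{eq:flow0}) and~(\ref{eq:flow}),
\begin{equation}
\dot F_0+\dot F_1=\frac12\sum_\kk\Big[\dot f_ka_\kk-\frac{\dot f_ka_\kk+f_k(\dot f_ka_\kk^2+s_\kk)}{1+f_ka_\kk}\Big]=\frac12\sum_\kk D_\kk s_\kk .
\label{eq:cancel}
\end{equation}
For the SCA, $|D_\kk|\le f_k$ and $D_\kk'=D_\kk^2a_\kk'$. The right side and its primed version are thus $O(V\sigma^{-7})$. Integrating from $\sigma$ to infinity, where $F_0=\ln\Xi$ and $F_1=0$, proves Result 1 for $n=1$. Appendix~\ref{app:loop} shows that the same cancellation occurs at every order.

\section{Remaining Error of SCA Explained}
\label{sec:explained}

The leading term in equation~(\ref{eq:main}) can be written as
\begin{equation}
\frac{I_f(\alpha)}{2\epsilon\sigma^3}\,(\ln\epsilon)' .
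\end{equation}
As $\epsilon$ goes from one to infinity, $I_f$ for the SCA grows only by the factor $\zeta(3/2)\approx2.6$. For a given logarithmic sensitivity of $\epsilon$, the leading structural error is thus \emph{smaller} in a more polar liquid, roughly as $1/\epsilon$.

There is an equivalent picture. A weak uniform field $E$ changes $\avg A$ by $\beta^2E^2\Cov(A,M^2)/6$. To leading order, the SCA fluid therefore has the same scalar local averages as the Ewald fluid in a field with
\begin{equation}
E^2=\frac{4\pi k_BT\,I_f(\alpha)}{\epsilon^2\sigma^3}.
\end{equation}
With the values $\epsilon=71.7$, $T=298$~K and $\sigma=4.5$~\AA\ used for SPC/E water in Ref.~\cite{Cox}, this formula gives only $E\approx2\times10^{-3}$~V/\AA.

These comparisons are at equal activity. Suppose the conditions also hold for $A=N$, and the Ewald averages are smooth in $z$ with nonzero compressibility. Shifting $z$ by $O(\sigma^{-3})$ to match the densities then replaces $\Cov(A,M^2)$ in equation~(\ref{eq:main}) by
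\begin{equation}
\Cov(A,M^2)-\Cov(A,N)\Cov(N,M^2)/\Cov(N,N).
\end{equation}

The LMF field does not supply the leading term. This can be seen for rigid molecules at vanishing density, where both can be computed directly. At fixed $r$,
\begin{equation}
v_1(r)=\frac{2}{\sqrt\pi\,\sigma}\Big(1-\frac{r^2}{3\sigma^2}\Big)+O(\sigma^{-5}).
\label{eq:v1}
\end{equation}
The omitted energy of two neutral molecules is then $4\boldsymbol\mu_1\cdot\boldsymbol\mu_2/(3\sqrt\pi\sigma^3)+O(\sigma^{-5})$, and
\begin{equation}
\frac{g_{\xi\eta,\sigma}(r)}{g_{\xi\eta}(r)}=1+\frac{4\beta}{3\sqrt\pi\,\sigma^3}\avg{\boldsymbol\mu_1\cdot\boldsymbol\mu_2}_r+O(\sigma^{-5}),
\end{equation}
where the average is over orientations at site separation $r$. This agrees with equations~(\ref{eq:main}) and~(\ref{eq:Li}) as $\alpha\to0$. In the same limit, the LMF correction of Ref.~\cite{RHW} is $v_1$ convolved with the spherically averaged charge density of one molecule. That density is neutral and has no dipole moment, so by equation~(\ref{eq:v1}) the correction is constant up to $O(\sigma^{-5})$. A constant potential has no effect on a neutral molecule. The $\sigma^{-3}$ error comes from fluctuating dipoles, which the spherical average removes.

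A change in the shape of $v_0$ does act on these fluctuations, and we can now prove Result 3. For $q\ne0$ we have $\partial f^{(b)}/\partial b<0$, so $f^{(b)}\le e^{-q^2/4}$. The function $f/(1-\alpha f)$ increases with $f$. Hence $I_{f^{(b)}}(\alpha)$ is continuous and strictly decreasing in $b\ge0$, and it is positive at $b=0$. It is finite even at $\alpha=1$, since the singularity at $q=0$ is no worse than $q^{-2}$.

As $b\to\infty$, the integrand decreases to $-1/\alpha$ at every $q\ne0$ (to $-\infty$ if $\alpha=0$), so the integral tends to $-\infty$. There is thus exactly one root for each $0\le\alpha\le1$. At $\alpha=0$ it solves $1+b=2^{3/2}b$. For any truncation,
\begin{equation}
\frac{dI_f}{d\alpha}=\int\frac{d\qq}{(2\pi)^3}\frac{f^2}{(1-\alpha f)^2}>0 .
\label{eq:mono}
\end{equation}
This shows that $b(\epsilon)$ increases with $\epsilon$ and that no fixed $f$ has two zeros. Equation~(\ref{eq:tunederror}) follows from Result 2.

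The tuning needs no Ewald simulation. By equation~(\ref{eq:mono}), an error $O(\sigma^{-2})$ in $\epsilon$ leaves equation~(\ref{eq:tunederror}) intact, and an SCA run gives $\epsilon$ to $O(\sigma^{-3})$.

\section{Conclusions}

In this paper, we have determined the leading error of smooth spherical truncations in uniform polar fluids. For the SCA it is of order $\sigma^{-3}$ and is governed by the dielectric constant. It can be cancelled in all local averages at once by tuning one parameter of the pair potential. Corrections computed from one SCA simulation go further and reduce the error to $O(\sigma^{-6})$, or to any higher power.

Two limitations remain. We have not proved Conditions 1 and 2 for dense liquids, and for molecules without charge symmetry, such as water, we have proved them only order by order in the activity. The estimates are also asymptotic in $\sigma$. The factor $1/\epsilon$ that suppresses the leading term need not suppress the next one, which may dominate for water at $\sigma=4.5$~\AA. Equation~(\ref{eq:oneloop}) includes both terms and is the natural choice in that case.

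\appendix

\section{Derivation of the Corrections to All Orders}
\label{app:loop}

We first find the general form of equation~(\ref{eq:cancel}). Let
\begin{equation}
W(\phi)=\ln\Xi_\sigma+\ln\Big\langle\exp\sum_\kk\phi_\kk p_\kk\Big\rangle_\sigma ,
\end{equation}
whose Taylor coefficients are the cumulants. It has no linear term, and its quadratic part is $\frac12\sum_\kk a_\kk\phi_\kk\phi_{-\kk}$. Write $\partial_\kk=\partial/\partial\phi_\kk$ and $\Delta_g=\sum_\kk g_k\partial_\kk\partial_{-\kk}$. Then $\partial_\sigma e^W=\frac12\Delta_{\dot f}\,e^W$, or
\begin{equation}
\dot W=\mathcal T+\mathcal L,\qquad
\mathcal T=\frac12\sum_\kk\dot f_k\,\partial_\kk W\,\partial_{-\kk}W,\qquad
\mathcal L=\frac12\Delta_{\dot f}W .
\label{eq:polchinski}
\end{equation}
Both $\mathcal T$ and $\mathcal L$ conserve wave vector and have no linear term.

Regard $F_j$ as a function of $f$ and the coefficients of $W$, and for the moment restrict $f$ and $\dot f$ to finitely many modes. Wick's theorem gives the identity of formal power series
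\begin{equation}
h\ln\Big[e^{-h\Delta_f/2}\,e^{W/h}\Big]_{\phi=0}=\sum_{j\ge0}h^jF_j ,
\label{eq:wick}
\end{equation}
where $h$ counts loops. Chains of two-point vertices sum to $D_\kk$, and rings of them sum to $F_1$.

Now vary $f$ by $\dot f$ and $W$ by $\mathcal T+h\mathcal L$. The variation of $e^{W/h}$ is $\frac h2\Delta_{\dot f}\,e^{W/h}$, which cancels that of the operator in equation~(\ref{eq:wick}). The coefficient of $h^j$ gives
\begin{equation}
\delta_fF_j[\dot f]+\delta_WF_j[\mathcal T]+\delta_WF_{j-1}[\mathcal L]=0,\qquad F_{-1}=0,
\label{eq:ward}
\end{equation}
where $\delta$ denotes a directional derivative. Each term is rational in $f$, so equation~(\ref{eq:ward}) holds for all $f_k\ge0$ and not only as a power series. Every summed line carries a factor $f_k$ or $\dot f_k$, and the cumulants are bounded at fixed $L$. Dominated convergence therefore removes the restriction on modes.

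By equations~(\ref{eq:polchinski}) and~(\ref{eq:ward}), the actual derivative is $\dot F_j=\delta_WF_j[\mathcal L]-\delta_WF_{j-1}[\mathcal L]$. The sum telescopes:
\begin{equation}
\partial_\sigma\sum_{j=0}^nF_j=\delta_WF_n[\mathcal L].
\label{eq:telescope}
\end{equation}

It remains to bound the right side. The cases $n=0$ and $n=1$ are equations~(\ref{eq:flow0}) and~(\ref{eq:cancel}). For $n\ge2$ there are finitely many graphs. Since their degrees satisfy $\sum(d-2)=2n-2$, no vertex has degree above $2n$. By Condition 1, a vertex of degree $d$ is at most $CV^{1-d/2}$, so the product of all vertices is at most $CV^{1-n}$.

Choose a spanning tree and bound each of its lines by $|D_\kk|\le1$. The other $n$ lines carry independent wave vectors, which determine the rest. Each contributes at most $\sum_\kk f_k\le CV\sigma^{-3}$. Hence $|F_n|\le CV\sigma^{-3n}$.

The variation by $\mathcal L$ replaces one cumulant of order $d$ by $\frac12\sum_\qq\dot f_q\,\kappa(\dots,p_\qq,p_{-\qq})$, which is at most $CV^{1-d/2}\sigma^{-4}$ by Condition 1 of order $2n+2$. This includes $d=2$, through $\partial D_\kk/\partial a_\kk=D_\kk^2$. Therefore
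\begin{equation}
|\delta_WF_n[\mathcal L]|\le CV\sigma^{-3n-4}.
\end{equation}

Equation~(\ref{eq:telescope}) holds with the weight $e^{\lambda A}$, so we may differentiate it in $\lambda$. This adds $A$ to one cumulant in each term and leaves all the bounds unchanged. As $\sigma\to\infty$, $F_0\to\ln\Xi$ and $F_0'\to\avg A$, while $F_j$ and $F_j'$ vanish for $j\ge1$. Integrating equation~(\ref{eq:telescope}) from $\sigma$ to infinity gives Result 1.

\section{Derivation of the Error in Terms of the Dielectric Constant}
\label{app:dielectric}

Put $y_\sigma=\epsilon_\sigma-1$ and $y=\epsilon-1$, and fix $\kk\ne0$. By cubic symmetry $\avg{\vect M}_\sigma=0$ and $y_\sigma=4\pi\beta\avg{(\hat\kk\cdot\vect M)^2}_\sigma/V$. We differentiate as in equation~(\ref{eq:flow}). No term $\qq=\pm\kk$ arises, because $\qq=0$ is absent from the sum. Thus
\begin{equation}
\dot y_\sigma=s_0,
\label{eq:ydot}
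\end{equation}
where $s_0$ is $s_\kk$ with $\hat\kk\cdot\PP_{\pm\kk}$ replaced by $\hat\kk\cdot\vect M$. Condition 1 gives $|s_0|+|s_0'|\le C\sigma^{-4}$, and hence
\begin{equation}
|y_\sigma-y|+|y_\sigma'-y'|\le C\sigma^{-3}.
\label{eq:y}
\end{equation}
This proves the first claim of Result 2. Condition 2 and equation~(\ref{eq:count}) give
\begin{equation}
|s_\kk-s_0|+|s_\kk'-s_0'|\le C\sigma^{-2}k^2 .
\label{eq:sdiff}
\end{equation}

We measure the departure from continuum behavior by
\begin{equation}
R=a_\kk\,[1+y_\sigma(1-f_k)]-y_\sigma .
\end{equation}
Equations~(\ref{eq:flow}) and~(\ref{eq:ydot}) give exactly
\begin{equation}
\dot R=\dot f_ka_\kk R+S,\qquad S=s_\kk-s_0+(1-f_k)(y_\sigma s_\kk+a_\kk s_0).
\end{equation}
Since $|1-f_k|\le C\sigma^2k^2$, equations~(\ref{eq:sbound}) and~(\ref{eq:sdiff}) show that $|S|+|S'|\le C\sigma^{-2}k^2$, which is integrable in $\sigma$. At $\sigma_0$, Condition 2 gives $|R|+|R'|\le Ck^2$. Moreover, $\int|\dot f_k|\,d\sigma\le\int_0^\infty|df/dq|\,dq$ for every $k$.

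Gronwall's inequality now gives $|R|\le Ck^2$ for all $\sigma\ge\sigma_0$. Applied to $\dot R'=\dot f_ka_\kk R'+\dot f_ka_\kk'R+S'$, it gives the same bound for $R'$. Because $f\le1$, the factor $1+y_\sigma(1-f_k)$ is at least one. Solving for $a_\kk$ and using equation~(\ref{eq:y}), we find
\begin{equation}
a_\kk=\frac{\alpha}{1-\alpha f_k}+O(k^2+\sigma^{-3}),\qquad
a_\kk'=\frac{y'}{\epsilon^2(1-\alpha f_k)^2}+O(k^2+\sigma^{-3}).
\end{equation}
The leading term of $a_\kk$ is the continuum form, with the limits $\epsilon-1$ and $1-1/\epsilon$ discussed in Ref.~\cite{Cox}.

We insert these in the first of equations~(\ref{eq:flow0}) and in its primed version. By equation~(\ref{eq:count}), the remainders contribute $O(V\sigma^{-6})$. The leading terms are total derivatives in $\sigma$, and integration from infinity gives
\begin{align}
\ln\Xi_\sigma-\ln\Xi&=-\frac12\sum_\kk\ln(1-\alpha f_k)+O(V\sigma^{-5}),\\
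\avg A_\sigma-\avg A&=\frac{y'}{2\epsilon^2}\sum_\kk\frac{f_k}{1-\alpha f_k}+O(V\sigma^{-5}).
\end{align}

Condition 1 bounds $\epsilon$, and $1-\alpha f\ge1/\epsilon$. Both summands are therefore Schwartz functions $g(k\sigma)$ with uniform bounds. For $\sigma\le L$, Poisson summation gives $\sum_\kk g(k\sigma)=V\sigma^{-3}\int g\,d\qq/(2\pi)^3+O(1)$. For $\sigma>L$ the same relation holds because each term is $O(1)$. Substituting $y'=4\pi\beta\Cov(A,M^2)/3V$ yields equations~(\ref{eq:main}) and~(\ref{eq:pressure}).

\section{Treatment of the Cumulant Conditions for Dilute Fluids}
\label{app:dilute}

Here we prove Result 4. Bounding dipolar forces by their absolute values would cost powers of $\ln\sigma$. We avoid this with the sine-Gordon representation, which is real for charge-symmetric systems~\cite{FP}, and the Calder\'on-Zygmund inequality. The use of that inequality for cumulants follows Conlon and Spencer~\cite{CS}, who treated the lattice dipole gas; see also Ref.~\cite{CD} for an approach by stochastic dynamics. We need a continuum version that is uniform in $\sigma$.

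\subsection{Field representation}

Take the SCA at $\sigma_0$ as a reference, and choose $L_0\ge\sigma_0$ large compared with a molecule. Let $\mathcal C$ be the operator on vector fields with multiplier $(e^{-k^2\sigma_0^2/4}-f_k)\hat\kk\hat\kk$ for $\kk\ne0$, and zero at $\kk=0$. It is nonnegative, because $f^{(b)}(q)\le e^{-q^2/4}$. Write $P(h)=(4\pi\beta)^{1/2}\int h\cdot\PP\,d\xx$. Define $\Psi(E;\lambda)$ as the logarithm of the reference partition function with the extra weight $e^{iP(E)+\lambda A}$.

The average of $e^{iP(E)}$ over a Gaussian field $E$ of covariance $\mathcal C$ is the Boltzmann factor of $\mathcal U_\sigma-\mathcal U_{\rm ref}$. The cumulants of the $P(h_i)$ and $A$ are therefore, up to powers of $i$, the derivatives at $s=\lambda=0$ of
\begin{equation}
G=\ln\Big\langle\exp\Psi\Big(E+\sum_is_ih_i;\lambda\Big)\Big\rangle_{\mathcal C}.
\end{equation}

We expand $\Psi$ in a Mayer series and use the tree-graph bound of Refs.~\cite{PY,Ueltschi}. Suppose complex pair energies $u_{ij}$ satisfy $\sum_{i<j\in X}{\rm Re}\,u_{ij}\ge-B|X|$ for all subsets $X$. Then the sum of $\prod(e^{-u_{ij}}-1)$ over connected graphs on $N$ vertices has modulus at most
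\begin{equation}
e^{BN}\sum_{\rm trees}\prod_{ij}\big|1-e^{-|{\rm Re}\,u_{ij}|+i\,{\rm Im}\,u_{ij}}\big| .
\end{equation}
The hard cores and the Gaussian decay of the reference interaction give such a $B$, uniformly in $L$ and small complex $\lambda$. They also give each tree line finite exponential moments. A real field $E$ adds only phases, so the series converges for small $z$, uniformly in $E$.

Each derivative with respect to $E$ inserts a factor $iP(u)$. This integrates $u$ against a measure of size $O(N)$ located on the cluster. Let $\xx$ be the centroid of the first molecule. Summing over the $N^{N-2}$ trees gives, for $1\le j\le n$ and $z$ small depending on $n$,
\begin{equation}
|\nabla^j\Psi[u_1,\dots,u_j]|\le\int d\xx\int d\nu_j(\vect y)\prod_{i=1}^j|u_i(\xx+\vect y_i)|,\qquad
\int e^{\sum_i|\vect y_i|/\sigma_0}\,d\nu_j\le Cz .
\label{eq:local}
\end{equation}
Here $\nabla$ is the functional gradient, $|\cdot|$ for positions is the periodic distance to the origin, and the positive measures $\nu_j$ do not depend on $E$. Cauchy's estimate gives bounds of the same form for the $\lambda$ derivatives. For a charge-symmetric model, reversing all charges conjugates each term of the series, so $\Psi$ is real for real $\lambda$.

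\subsection{Weighted bound on the dipolar operator}

Let $\ell=\min(\sigma,L)$, and let $\|\cdot\|_p$ be the $L^p$ norm for the measure $\ell^{-3}e^{-|\xx|/\ell}d\xx$. This measure has mass at most $8\pi$. Translation by $\vect y$ increases the norm by at most $e^{|\vect y|/p\ell}$. We claim that
\begin{equation}
\|\mathcal Cu\|_p\le C_p\|u\|_p,\qquad1<p<\infty,
\label{eq:CZ}
\end{equation}
uniformly in $\sigma$ and $L$.

Without the weight, the multiplier $\hat\kk\hat\kk$ is bounded on periodic $L^p$~\cite{SW}, with a norm independent of $L$ by scaling. The remaining factor of $\mathcal C$ is convolution with Gaussians of total absolute mass at most $2+2b$. If $\ell=L$ the weight lies between two fixed constants, and the claim follows.

If $\ell=\sigma$, note that the kernel of $\mathcal C$ is the periodic sum of $-(4\pi)^{-1}\partial_\mu\partial_\nu(v_0-v_{0,\rm ref})$. This function is bounded by $Cr^{-3}e^{-r^2/2\sigma^2}$. With $w=e^{-|\xx|/p\sigma}$, the operator $w\mathcal Cw^{-1}-\mathcal C$ thus has unweighted $L^p$ norm at most
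\begin{equation}
C\int r^{-3}e^{-r^2/2\sigma^2}\,(e^{r/\sigma}-1)\,d\vect r ,
\end{equation}
which is finite and independent of $\sigma$. This proves equation~(\ref{eq:CZ}).

\subsection{Bound on derivatives}

Consider more generally a real $\Psi(E;t)$ with real parameters $t$. Suppose that $\Psi$ and its $t$ derivatives obey equation~(\ref{eq:local}) with $Cz$ replaced by fixed constants. Suppose also that the constant $\delta$ for $\nabla^2\Psi$ itself is small, depending on $n$.

Let $\partial_1,\dots,\partial_n$ be derivatives in distinct parameters $s_i$ or $t_i$, with $\partial_1=\partial/\partial s_1$. Let $h_1$ vanish outside the cube $Q$ of side $\ell$ centered at the origin. We will show that
\begin{equation}
|\partial_1\cdots\partial_nG|\le C\ell^3\sup|h_1|\prod_{i\ge2}\|h_i\|_n ,
\label{eq:lemma}
\end{equation}
where $h_i=1$ for a parameter of type $t$. By linearity we may take $\sup|h_1|\le1$ and $\|h_i\|_n\le1$ for the sources.

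We may keep only finitely many modes of $\mathcal C$. At fixed $L$ the discarded kernel tends uniformly to zero, so equation~(\ref{eq:CZ}) is preserved and the derivatives of $G$ converge. With $\Phi=E+\sum_is_ih_i$ and white noise $d\mathcal B$, consider the Langevin equation
\begin{equation}
dE=[-E+\mathcal C\nabla\Psi(\Phi;t)]\,d\tau+(2\mathcal C)^{1/2}d\mathcal B,\qquad E(0)=0 .
\end{equation}
Its stationary distribution is the Gaussian weighted by $e^\Psi$. For small $\delta$ this distribution is strictly log-concave, and the process converges to it. Hence $\partial_1G$ is the long-time limit of the noise average of $\int h_1\cdot\nabla\Psi\,d\xx$.

For nonempty $X\subseteq\{2,\dots,n\}$, define $u_X=\partial_X\Phi$ and $g_X=\partial_X[\nabla\Psi(\Phi;t)]$ at fixed noise. Then
\begin{equation}
u_X(\tau)=h_X+\int_0^\tau e^{-(\tau-\tau')}\,\mathcal Cg_X(\tau')\,d\tau' ,
\label{eq:variation}
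\end{equation}
where $h_X=h_i$ if $X$ is a single source index $i$, and $h_X=0$ otherwise.

By the chain rule, $g_X$ equals $\nabla^2\Psi\,u_X$ plus finitely many other terms. In each of these, some $t$ derivatives act directly on $\Psi$, and the remaining indices are partitioned among factors $u_Y$ with $Y$ a proper subset of $X$. Measure each $u_Y$ in the norm with exponent $n/|Y|$, which lies strictly between one and infinity. Equation~(\ref{eq:local}), with the inequalities of Minkowski and H\"older, gives
\begin{equation}
\|g_X\|_{n/|X|}\le\delta\|u_X\|_{n/|X|}+C\sum\prod_Y\|u_Y\|_{n/|Y|}.
\end{equation}
The exponential moments in equation~(\ref{eq:local}) absorb the translations, since $\ell\ge\sigma_0$.

Choose $\delta$ so that $\delta C_p\le1/2$ for these finitely many exponents. Take the supremum over a finite time interval in equation~(\ref{eq:variation}) and move the term in $\delta$ to the left. Induction on $|X|$ then bounds $\|u_X\|_{n/|X|}$ and $\|g_X\|_{n/|X|}$ by constants. These do not depend on the time, the noise, $\sigma$, $L$, or the parameters near zero.

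For $X=\{2,\dots,n\}$ we obtain $|\int h_1\cdot g_X\,d\xx|\le C\ell^3\|g_X\|_1\le C\ell^3$. This bounds the mixed finite differences of the noise average at every time, and therefore those of its limit $\partial_1G$. Equation~(\ref{eq:lemma}) follows. For $n=1$ it is immediate from equation~(\ref{eq:local}).

\subsection{The two conditions}

For a charge-symmetric model $\delta\le Cz$, so equation~(\ref{eq:lemma}) applies at small $z$ for all $n\le\max(m,4)+1$. A nonzero cumulant of plane waves has total wave vector zero. By translation invariance it equals $V/\ell^3$ times the same cumulant with the first wave restricted to $Q$. Splitting the waves into sines and cosines, equation~(\ref{eq:lemma}) gives Condition 1.

For Condition 2, let $[h_1,h_2]$ denote the cumulant $Y$ with scalar profiles $h_1,h_2$ in its first two arguments. Write $\chi$ for the indicator function of $Q$ and $\theta=\kk\cdot\xx$. Since $Y$ is even in $\kk$,
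\begin{equation}
Y(\kk)-Y(0)=\frac V{\ell^3}\Big\{[\chi(\cos\theta-1),\cos\theta]+[\chi,\cos\theta-1]+[\chi\sin\theta,\sin\theta]\Big\}.
\end{equation}
We have $|\sin\theta|\le k|\xx|$ and $|\cos\theta-1|\le k^2|\xx|^2/2$, while $\||\xx|^j\|_n\le C\ell^j$. By equation~(\ref{eq:lemma}), each bracket is at most $C\ell^5k^2$. Since $\ell\le\sigma$, this gives Condition 2 and proves part (i).

Without charge symmetry, $\Psi$ is complex. The coefficient of $z^N$ in $G$ is still a finite sum of Gaussian joint cumulants of the real and imaginary parts $\Psi_i$ of the first $N$ Mayer coefficients. Each such cumulant is a mixed derivative at $t=0$ of the function $G$ built from the real functional $\sum_it_i\Psi_i$. This functional obeys equation~(\ref{eq:local}), and $\delta$ is as small as we wish near $t=0$. Equation~(\ref{eq:lemma}) therefore applies, with $n$ increased by at most $N$, and the two preceding paragraphs prove part (ii). This argument makes no claim about convergence of the series.

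\end{document}
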